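\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mf{g}}
\newcommand{\h}{\mf{h}}
\newcommand{\p}{\mf{p}}
\newcommand{\q}{\mf{q}}
\newcommand{\so}{\mf{so}}
\newcommand{\gl}{\mf{gl}}
\newcommand{\sll}{\mf{sl}}
\newcommand{\w}{\wedge}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Free $3$-distributions: the holonomy algebras and their realisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines which subalgebras of $\so(4,3)$ are holonomy algebras of free $3$-distributions. A linear-algebraic criterion of Berger type is shown to be necessary and sufficient, and every algebra satisfying it is realised by a real-analytic distribution. The holonomy algebras that preserve no isotropic $3$-plane are listed explicitly. The others are characterised by a test on $3\times3$ matrices, and include continuous families. Exactly nine non-zero holonomy algebras are completely reducible. As a by-product, the dual distribution of a $G_2'$ reduction extends to the whole manifold.
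\end{abstract}

\section{Introduction}

A distribution $H$ of rank three on a six-manifold $M$ is \emph{free} if its sections and their brackets span $TM$. It determines a normal Cartan connection with values in $\so(4,3)$, and Bryant \cite{Bry} showed that this connection induces the normal connection of a conformal structure of signature $(3,3)$. By the holonomy algebra of $H$ we mean that of its Cartan connection, a subalgebra of $\so(4,3)$ defined up to conjugacy.

Armstrong \cite{Arm} analysed three reductions of this holonomy. Those to $\so(4,2)$ and $\so(3,3)$ come from CR and Lagrangian contact structures, and the one to $\g_2'$ produces a dual distribution on an open dense set. He also pointed out further reductions to $\mf{su}(2,1)$ and $\mf{sp}(1,1)\cong\so(4,1)$. Since then, Hammerl and Sagerschnig \cite{HS} have characterised Bryant's conformal structures by twistor spinors, and \v{C}ap, Gover and Hammerl \cite{CGH} have described the geometry that any given reduction induces; for $G_2'$ see also \cite{GPW}. Leistner and Lischewski \cite{LL} showed that a proper reduction constrains the ambient obstruction tensor. Anderson, Leistner and Nurowski \cite{ALN} computed ambient holonomies of explicit examples. As far as we know, the question of which subalgebras occur has remained open. For $(2,3,5)$-distributions the holonomy of highly symmetric examples is computed in \cite{Wil,The}. The nearest complete answer concerns metrics with holonomy in $G_2'$, and is due to Fino and Kath \cite{FK} and Volkhausen \cite{Vol}.

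We answer the question for free $3$-distributions in Theorem \ref{main}. A subalgebra is a holonomy algebra if and only if it is spanned by the formal curvatures that it admits at generic points of the homogeneous model. The answer is the same for smooth distributions and for analytic germs. One consequence is that the three reductions of \cite{Arm} are exhaustive: a proper holonomy algebra lies in one of them or preserves an isotropic subspace. Inside the stabiliser of an isotropic $3$-plane we give an exact test and realise every algebra that passes it, but we do not tabulate the conjugacy classes.

The necessity of the criterion is Berger's classical argument \cite{Ber}. The main work is in the converse. Most algebras are obtained from a connection on a surface, corrected by a nilpotent term in the manner of the Kerr--Schild ansatz. The rest come from two explicit coframes of Walker type and from conformal $3$-manifolds. The paper ends by removing the restriction to an open dense set from the construction of dual distributions.

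\section{The geometry of free $3$-distributions}

\subsection{Homogeneous model}

Let $V=\R^{4,3}$, with inner product $(\,,)$; angle brackets denote spans. Identify $\g=\so(V)$ with $\w^2V$ by $(u\w v)w=(v,w)u-(u,w)v$. The homogeneous model is the six-manifold $\mc N$ of isotropic $3$-planes. For $N\in\mc N$, let $\p_N$ be its stabiliser, $\q_N\subset\p_N$ the elements that are trace-free on $N$, and $T_N=\g/\p_N$ the tangent space.

A basis $f_1,f_2,f_3,e,n^1,n^2,n^3$ is \emph{adapted} to $N$ if the $n^i$ span $N$ and the only non-zero products are $(f_i,n^i)=(e,e)=1$. With $F=\langle f_1,f_2,f_3\rangle$,
\[
\g=\mf n\oplus\gl(F)\oplus(N\w e)\oplus\w^2N,\qquad \mf n=(F\w e)\oplus\w^2F .
\]
The last three summands of $\g$ form $\p_N$, while $\q_F=\sll(F)\ltimes\mf n$. The elementary matrices of $\gl(F)$ are $E_{ij}=f_i\w n^j$. Write elements of $T_N\cong\mf n$ as
\begin{equation}\label{coords}
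\theta^i\,f_i\w e+\eta_1\,f_2\w f_3+\eta_2\,f_3\w f_1+\eta_3\,f_1\w f_2 .
\end{equation}
The model distribution is $H_N=\{\eta_i=0\}$, and the conformal metric is $\theta^i\eta_i$.

Let $\bar A$ denote the action of $A\in\p_N$ on $T_N$. It vanishes exactly for $A\in\w^2N$, and is skew exactly for $A\in\q_N$. We identify skew endomorphisms with $2$-forms. Up to constant factors, a trace-free matrix $(A^i_j)$ then gives $A^i_j\theta^j\w\eta_i$, and $\nu=n^3\w e$ gives $\eta_1\w\eta_2$. Put
\[
\mf m=\langle E_{13},E_{23}\rangle,\qquad \Pi=\langle\theta^3,\eta_1,\eta_2\rangle .
\]
Then $\Pi$ is isotropic, and both $\mf m+\R\nu$ and $n^3\w(n^3)^\perp$ have image $\w^2\Pi$. For $\mf c\subset\gl(2,\R)$, let $\mf k(\mf c)\subset\sll(F)$ consist of the matrices that preserve $\langle f_1,f_2\rangle$ and restrict there to an element of $\mf c$.

\begin{defi}
An element $\xi=\ell\w n$ is \emph{incident} to $N$ if $\Xi=\langle\ell,n\rangle$ is an isotropic $2$-plane meeting $N$ in a line.
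\end{defi}

In a suitable adapted basis such a $\xi$ is $E_{13}$. So $\bar\xi$ has rank two and square zero. Its kernel is spanned by $f_1\w e$, $f_2\w e$, $f_1\w f_2$ and $f_1\w f_3$, all of which commute with $\xi$. Hence
\begin{equation}\label{cap}
[\g,\xi]\cap\p_N=[\p_N,\xi].
\end{equation}
The planes to which a given $\xi$ is incident form a four-manifold with tangent space $\ker\bar\xi$. If $\ell',n'$ pair with $\ell,n$ as a dual basis, then
\begin{equation}\label{tangent}
[\g,\xi]=\Xi\w\Xi^\perp+\R(\ell\w\ell'+n\w n').
\end{equation}

\subsection{Cartan connection}

In a local trivialisation of the Tractor bundle, a Cartan connection consists of a $\g$-valued one-form $\omega$ and a map $N:M\to\mc N$, such that the soldering form
\[
\vartheta=dN+(\omega\bmod\p_N):TM\to T_N
\]
is an isomorphism. Its distribution is $\vartheta^{-1}(H_N)$, its covariant derivative is $\nabla=d+\omega$, and its curvature is $\kappa=d\omega+\omega\w\omega$. Working in a gauge where $N$ is constant, one sees that every section $A$ of $\p_N$ satisfies
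\begin{equation}\label{deriv}
\nabla_XA\bmod\p_N=-\bar A\,\vartheta(X).
\end{equation}

The connection is \emph{torsion-free} if $\kappa$ has values in $\p_N$. Then (\ref{deriv}) and $d^\nabla\kappa=0$ give the first Bianchi identity for $\bar\kappa$. If $\kappa$ has values in $\q_N$, it follows that $\bar\kappa$ is an algebraic curvature tensor, and so lies in $S^2(\w^2T_N^*)$. A \emph{Weyl tensor} is an algebraic curvature tensor with zero Ricci contraction.

\begin{lemm}\label{normal}
A Cartan connection is the normal connection of a free $3$-distribution if and only if it is torsion-free and $\bar\kappa$ is a Weyl tensor.
\end{lemm}
\begin{proof}
The normal connection is torsion-free and $\bar\kappa$ is the Weyl tensor of its conformal structure \cite{Bry,HS}. The converse is in \cite[\S4]{Arm}; we recall the reason. The curvature has homogeneity at least two, so the distribution is free, and its normal connection is $\omega+\Phi$ with $\Phi$ of homogeneity at least two \cite[\S3.1]{CS}. Both connections are torsion-free, so $\bar\Phi$ lies in the first prolongation of $\bar\p_N$. This prolongation is three-dimensional \cite[\S2.3]{Bry}, and a gauge transformation in $\exp\w^2N$ removes it. Now $\Phi$ has values in $\w^2N$, and alters $\bar\kappa$ as a change of the conformal rho-tensor does. Such a change preserves the Ricci contraction only if it is zero.
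\end{proof}

We use the standard facts on holonomy from \cite[Ch.~II]{KN}. The holonomy algebra is spanned by the parallel transports of the values of $\kappa$, and contains their covariant derivatives. For an analytic connection it is the same on all non-empty connected open sets.

\subsection{Curvature tensors}

An algebraic curvature tensor with values in $\sll(F)$ is the same as a trace-free tensor $W^{ik}_{jl}$ that is symmetric in its upper indices and in its lower indices. Its values are spanned by the matrices $W^{\cdot k}_{\cdot l}$, and it is a Weyl tensor. We reserve the letter $W$ for these. Every element of $S^2(\w^2\Pi)$ is also a Weyl tensor, since $\Pi$ is isotropic and three-dimensional.

\begin{lemm}\label{tensors}
The following hold over $\R$ and over $\C$.
\begin{enumerate}
\item[(a)] A Weyl tensor with values in $\sll(F)+\R\bar\nu$ has the form $W+\bar\nu\odot Y+z\,\bar\nu\otimes\bar\nu$, with $Y\in\mf m$.
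\item[(b)] If $W$ has values in $\mf k(\R J)$ with $J$ invertible, then it has values in $\mf m$. The transposed statement also holds.
\item[(c)] If the values of $W$ preserve a non-degenerate symmetric form on $F$, then $W=0$.
\end{enumerate}
\end{lemm}
\begin{proof}
(a) The tensor has this form with $Y\in\sll(F)$. The three terms have different weights under the grading element, so each is a Weyl tensor. For the middle one, the Bianchi identity $\bar\nu\w Y=0$ says that $Y^3_j=0$. The Ricci contraction is a multiple of $Y^i_1\eta_i\odot\eta_2-Y^i_2\eta_i\odot\eta_1$, so $Y$ is scalar on $\langle f_1,f_2\rangle$. Being trace-free, $Y$ lies in $\mf m$.

(b) For $a,c\le2$ write $W^{ak}_{cl}=J^a_c\lambda^k_l$. Symmetry in the upper indices gives $\lambda^k_l=0$ for $k\le2$. Also $W^{a3}_{cl}=W^{3a}_{cl}=0$.

(c) After lowering indices, $W$ is symmetric in one pair of indices and skew in an overlapping pair.
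\end{proof}

For a subalgebra $\h\subset\g$, define
\[
\mc K_N(\h)=\{\kappa\in\w^2T_N^*\otimes(\h\cap\q_N):\ \bar\kappa\text{ is a Weyl tensor}\},
\]
and let $\mf w_N$ be the span of the values of its elements. This is an ideal of $\h\cap\p_N$. Call $N$ \emph{generic} if the dimensions of $\h\cap\p_N$ and $\mc K_N(\h)$ are minimal there. Over this Zariski open set the $\mc K_N(\h)$ form an algebraic vector bundle. So the span of the $\mf w_N$ is the same over every non-empty open set of generic planes, and we may impose further Zariski open conditions on $N$ at will.

\begin{defi}
The subalgebra $\h$ is a \emph{Berger algebra} if it is spanned by the $\mf w_N$ for generic $N$.
\end{defi}

\subsection{The holonomy theorem}

For a subspace $U\subset V$, let $\so(U)$ be the endomorphisms of $U$ that are skew for the restricted, possibly degenerate, inner product. For a subalgebra $\mf c\subset\so(U)$, put
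\[
\g(U,\mf c)=\{A\in\g:\ AU\subset U,\ A|_U\in\mf c\}.
\]
This is an extension of $\mf c$ by $\w^2U^\perp$.

If $U$ is an isotropic $2$-plane and $U^\perp=U\oplus K$, the stabiliser of $U$ is
\[
(\gl(U)\oplus\so(K))\ltimes\mf{heis}_7,\qquad \mf{heis}_7=U\w K\oplus\w^2U .
\]
Identify $K$ with $S^2U$. Let $\mf s\cong\sll(2,\R)$ be the resulting diagonal subalgebra of $\sll(U)\oplus\so(K)$, and let $I$ be the identity of $\gl(U)$. As an $\mf s$-module, $U\w K=S^3U\oplus U$. Put $\mf{heis}_5=S^3U\oplus\w^2U$.

\begin{theo}\label{main}
For a subalgebra $\h\subset\so(4,3)$ the following are equivalent.
\begin{enumerate}
\item $\h$ is the holonomy algebra of a smooth free $3$-distribution on a connected manifold.
\item $\h$ is the holonomy algebra of a germ of a real-analytic free $3$-distribution.
\item $\h$ is a Berger algebra.
\item $\h$ is conjugate to one of the following:
\begin{enumerate}
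\item[(A)] $\g(U,\mf c)$, where $\dim U\le2$ and $\mf c\subset\so(U)$ is any subalgebra, except that for $\dim U=2$ it may not be a line spanned by an invertible map;
\item[(B)] $\g_2'$ or $\mf{su}(2,1)$;
\item[(C)] $\mf s\ltimes\mf{heis}_k$ or $(\mf s\oplus\R I)\ltimes\mf{heis}_k$, for $k=5$ or $7$;
\item[(D)] a subalgebra of $\q_F$ that is spanned, as $N$ runs over generic planes, by the values of the tensors $W$ with values in $\h\cap\p_N\subset\q_F\cap\p_N\cong\sll(3,\R)$.
\end{enumerate}
\end{enumerate}
\end{theo}

Clearly (2) implies (1). Suppose (1) holds, and pass to the universal cover. The map $N$ lifts to an equivariant map from the holonomy bundle to $\mc N$. As in \cite{CGH}, this is a submersion, because its derivative on horizontal vectors is $\vartheta$. So the points mapped to generic planes are dense. At these points the curvature lies in $\mc K_N(\h)$, by Lemma \ref{normal}, and its values there span $\h$. This proves (3).

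The remaining implications, from (3) to (4) and from (4) to (2), are proved in Section \ref{algebras}. We say that $\h$ is \emph{realised} if it satisfies (2).

\section{Constructions}

\subsection{Connections over a surface}

\begin{prop}\label{surface}
Let $N\mapsto\xi_N\in\h$ be an analytic map on a connected open set $\Omega\subset\mc N$, with $\xi_N$ incident to $N$. Suppose that the spaces $\h\cap[\g,\xi_N]$ have constant dimension and together generate $\h$ as an ideal. Then $\h$ is realised.
\end{prop}
\begin{proof}
\emph{Choice of data.} Let $G_\h$ be the connected group of $\h$. Consider the analytic manifold of triples $(g,N',\zeta')$ with $g\in G_\h$, $N'\in\Omega$ and $\zeta'\in\h\cap[\g,\xi_{N'}]$. To each triple attach $(N,\xi,\zeta)=g\cdot(N',\xi_{N'},\zeta')$. The $\zeta$ span $\h$, and by analyticity they do so on any coordinate ball.

Take a disc $B$ with coordinates $(s,t)$. By polynomial interpolation, map it analytically into such a ball so that the $\zeta(b)$ span $\h$, and so that $dN(T_0B)$ is complementary to $\ker\bar\xi$. The $\zeta(b)$ still span $\h$ when $B$ is shrunk around $0$.

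Let $\beta=ds\w dt$. For an integer $k$ and a small $\varepsilon$, both to be chosen, put
\[
\omega_B=\varepsilon\Big(\int_0^s(\zeta+s^k\xi)\,ds\Big)dt .
\]
This is an $\h$-valued connection $\nabla$ on $B$, with curvature $\varepsilon(\zeta+s^k\xi)\beta$.

\emph{The Cartan connection.} Let $M$ be a small neighbourhood of $(0,N(0))$ in the six-manifold
\[
\{(b,N):\ \xi(b)\text{ is incident to }N\},
\]
and pull $\omega_B$ back to it. The soldering form maps the vertical space isomorphically onto $\ker\bar\xi$. For $\varepsilon=0$ it is invertible at the base point, by the choice of $dN(T_0B)$. So it is invertible on $M$ for small $\varepsilon$. It follows that $\beta$ is a multiple of the $2$-form $\bar\xi$. By (\ref{deriv}), the map $v\mapsto\nabla_v\xi\bmod\p_N$ is an isomorphism from $T_bB$ to the image of $\bar\xi$, which is also the image of $[\g,\xi]$ in $T_N$.

Hence at each point of $M$ there is a unique $v\in T_bB$ such that
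\[
\zeta''=\varepsilon(\zeta+s^k\xi)+\nabla_v\xi\in\p_N .
\]
Put $\alpha=\iota_v\beta$ and $\omega=\omega_B+\xi\alpha$. This has values in $\h$ and the same soldering form as $\omega_B$. Since $\nabla\xi\w\alpha=(\nabla_v\xi)\beta$, its curvature is
\[
\kappa=\zeta''\beta+\xi\,d\alpha .
\]
By (\ref{cap}), $\zeta''\in[\p_N,\xi]\subset\q_N$. So $\omega$ is torsion-free and $\bar\kappa$ is symmetric, which forces $\bar\kappa=c\,\bar\xi\odot\bar\zeta''+c'\,\bar\xi\otimes\bar\xi$. As $\bar\xi^2=0$, every commutator with $\bar\xi$ anticommutes with $\bar\xi$. Thus the Ricci contraction vanishes, and $\omega$ is normal.

\emph{The holonomy.} We have $v=\varepsilon v_1+O(\varepsilon^2)$, with $v_1$ independent of $k$. So $\omega=O(\varepsilon)$ and
\[
\kappa=\varepsilon(\kappa_1+s^k\xi\beta)+O(\varepsilon^2),\qquad \kappa_1=(\zeta+d\xi(v_1))\beta+\xi\,d(\iota_{v_1}\beta).
\]
The analytic forms $\lambda(\kappa_1)$, for $\lambda\in\h^*$, make up a finite-dimensional space. Choose $k$ larger than the order of vanishing, at the base point, of every non-zero form in it. If $\lambda$ annihilates all values of $\kappa_1+s^k\xi\beta$, then $\lambda(\kappa_1)=0$ and $\lambda(\xi)\equiv0$. This gives $\lambda(\zeta)\equiv0$, so $\lambda=0$.

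Therefore finitely many values of $\kappa_1+s^k\xi\beta$ span $\h$. Parallel transport along fixed paths is $1+O(\varepsilon)$, so the holonomy algebra is $\h$ for small $\varepsilon\ne0$.
\end{proof}

\begin{rem}
In our applications $\xi_N$ is required to satisfy a semialgebraic condition that can be met for all $N$ in some open set. Semialgebraic selection \cite{BCR} then provides, on a smaller open set, an analytic choice with $\h\cap[\g,\xi_N]$ of constant dimension.
\end{rem}

\subsection{Two explicit coframes}

Keep $N$ constant, and let $\omega$ be the sum of (\ref{coords}), now with a coframe $\theta^i,\eta_i$, and of $\omega^i_jE_{ij}+\rho\,\nu$, with $(\omega^i_j)$ trace-free. The connection is torsion-free exactly when
\begin{align}
d\theta^i+\omega^i_j\w\theta^j+\epsilon^{ib}\rho\w\eta_b&=0,\label{T1}\\
d\eta_k-\omega^j_k\w\eta_j&=\theta^{k+1}\w\theta^{k+2}.\label{T2}
\end{align}
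Here $\epsilon^{12}=-\epsilon^{21}=1$, the other $\epsilon^{ib}$ vanish, and the indices on the right are cyclic. If $\rho=0$, the curvature of a torsion-free $\omega$ has values in $\sll(F)$, so $\omega$ is normal.

For a map $u=(u_1,u_2)$ of the variables $y_1,y_2$, write $c^b_a=\partial u_a/\partial y_b$ for its Jacobian. Let $\mf c^{(1)}$ be the space of homogeneous quadratic maps whose Jacobian has values in $\mf c$.

\begin{lemm}\label{prolong}
Unless $\mf c\subset\gl(2,\R)$ is a line spanned by an invertible matrix, it is spanned by the values of the Jacobians of the elements of $\mf c^{(1)}$.
\end{lemm}
\begin{proof}
Let $d=\dim\mf c>0$. The space $\mf c^{(1)}$ is the kernel of a non-zero map $\R^2\otimes\mf c\to\R^2$, so it has dimension $2d-2$ or $2d-1$. For $d\ge2$ this exceeds the dimension for any proper subspace of $\mf c$. A matrix of rank one is a value of the Jacobian of a vector times the square of a linear form.
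\end{proof}

\begin{prop}\label{walker}
Let $U=\langle f_1,f_2\rangle$, and let $\mf c\subset\gl(U)$ be a subalgebra that is not a line spanned by an invertible map. There are analytic normal Cartan connections
\begin{enumerate}
\item[(a)] with values in $\g(U,\mf c)$, whose holonomy algebra maps onto $\mf c\oplus\so(U^\perp/U)$;
\item[(b)] with values in $\mf k(\mf c)\ltimes\mf n$, whose holonomy algebra maps onto $\mf c$.
\end{enumerate}
If the Jacobians of some $u^{(0)}\in\mf c^{(1)}$ span a two-dimensional space $\mf c_0$, then in (b) we may arrange that the values of $\kappa$ at one point span $\mf k(\mf c_0)$.
\end{prop}
\begin{proof}
Use coordinates $t,x^a,y_a,z$, with $a,b,d\in\{1,2\}$ and $\epsilon_{12}=1$. Let $u=\sum_kt^ku^{(k)}(y)$, where the $u^{(k)}$ form a basis of $\mf c^{(1)}$, and let $c$ be its Jacobian in $y$. Let $r(y)$ be a polynomial, and choose polynomials $w^a(y)$ with $\partial w^1/\partial y_2-\partial w^2/\partial y_1=2r$. Put
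\begin{gather*}
\theta^a=dx^a+w^adt,\qquad \theta^3=dt,\qquad \eta_a=dy_a+(\epsilon_{ab}x^b-u_a)\,dt,\\
\eta_3=dz+x^1dx^2-u_b\,dx^b+S\,dt,\qquad \rho=r\,dt,\\
\omega^a_b=c^a_b\,dt,\qquad \omega^3_a=0,\qquad \omega^3_3=-(\tr c)\,dt,\\
\omega^a_3=c^a_b\,dx^b+r\epsilon^{ab}dy_b-dw^a+s^adt,
\end{gather*}
with $S$ and $s^a$ still to be chosen.

Substitution shows that (\ref{T1}) holds, that (\ref{T2}) holds for $k=1,2$, and that it holds modulo $dt$ for $k=3$. What remains has the form $(dS-\Theta+s^ady_a)\w dt=0$, where modulo $dt$ and the $dy_a$
\[
\Theta\equiv(\tr c)(dz+x^1dx^2)+c^a_b\epsilon_{ad}\,x^d\,dx^b+k_b(t,y)\,dx^b
\]
for some polynomials $k_b$. This form is closed in $(x,z)$, because $c^a_b\epsilon_{ad}\,dx^d\w dx^b=-(\tr c)\,dx^1\w dx^2$. Take $S$ to be a primitive in $(x,z)$, and let the $s^a$ absorb the $dy_a$ terms. Then $\omega$ is torsion-free.

Since $\theta^3\w\rho=0$, the $\gl(F)$-component of $\kappa$ is trace-free. The rest of $\kappa$ is $\nu\,dr\w dt$, and $dr\w dt$ lies in $\langle\eta_a\w\theta^3\rangle$. By symmetry, $\bar\kappa$ is an element of $S^2(\w^2\Pi)$ plus a curvature tensor with values in $\sll(F)$. So $\omega$ is normal.

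The image of $\omega$ in $\mf c\oplus\so(U^\perp/U)$ is $\Psi\,dt$, where
\[
\Psi=\big(c,\ f_3\w e-(\tr c)E_{33}+r\nu\big).
\]
Its curvature is $(\partial\Psi/\partial y_a)\,dy_a\w dt$. The $\mf c$-component of the connection vanishes along the $t$-axis, and by Lemma \ref{prolong} the $\mf c$-components of the curvature along that axis span $\mf c$. So the holonomy algebra maps onto $\mf c$.

For (a), take $r=y_1^2$. The covariant derivatives of the curvature include $\partial^2\Psi/\partial y_1^2=(0,2\nu)$ and, along the $t$-axis, its iterated brackets with $f_3\w e$. These span $\so(U^\perp/U)$.

For (b), take $r=0$ and $w^a=0$. Let $C_a$ be the trace-free block diagonal extension of $\partial c/\partial y_a$ at the origin. By symmetry, the curvature there is a non-zero multiple of $\sum_aC_a\odot E_{a3}$, plus an element of $S^2\mf m$. If $C_1$ and $C_2$ are independent, its values span $\langle C_1,C_2\rangle+\mf m$.
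\end{proof}

\begin{prop}\label{cartan}
Let $\mf c\subset\gl(2,\R)$ be a Cartan subalgebra, and let $\mf k\subset\sll(F)$ consist of the matrices that preserve $\langle f_1\rangle$ and act on $F/\langle f_1\rangle$ through $\mf c$. There is an analytic normal Cartan connection with values in $\mf k\ltimes\mf n$ whose curvature values span $\mf k$ at each point.
\end{prop}
\begin{proof}
Identify $\mf c$ and $\langle f_2,f_3\rangle$ with the algebra $\R[j]$, where $j^2=\delta=\pm1$. The equations
\[
d\theta^2=6\delta\,\eta_1\w\theta^3,\quad d\theta^3=6\,\eta_1\w\theta^2-2\,\theta^2\w\theta^3,\quad d\eta_1=2\,\theta^2\w\eta_1+\theta^2\w\theta^3
\]
are compatible with $d^2=0$, so they define a coframe on a three-dimensional Lie group. Put $\theta=\theta^2+j\theta^3$ and $\phi=-\theta^2-3j(\theta^3+2\eta_1)$. As a matrix, $\phi$ has trace $\tau=-2\theta^2$, and
\[
d\theta+\phi\w\theta=0,\qquad d\eta_1+\tau\w\eta_1=\theta^2\w\theta^3,\qquad d\phi=6j\,\theta\w\eta_1 .
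\]
Let $a,b,d\in\{2,3\}$ and $\epsilon_{23}=1$. Write $d\phi^a_b=P^a_{bd}\,\theta^d\w\eta_1$; then $P$ is symmetric in $b,d$. Adjoin coordinates $x,p_2,p_3$, and put $\rho=0$ and
\begin{gather*}
\theta^1=dx-x\tau,\qquad \eta_a=dp_a-p_b\phi^b_a-x\epsilon_{ab}\theta^b,\\
\omega^a_b=\phi^a_b,\quad \omega^a_1=0,\quad \omega^1_1=-\tau,\quad \omega^1_a=-p_bP^b_{ad}\theta^d-xP^b_{ba}\eta_1 .
\end{gather*}
Differentiation gives
\[
d\theta^1-\tau\w\theta^1=-x\,d\tau,\qquad d\eta_a-\phi^b_a\w\eta_b=\epsilon_{ab}\theta^b\w\theta^1-p_b\,d\phi^b_a .
\]
So (\ref{T1}) and (\ref{T2}) hold, and the connection is normal. The coefficients $6j$ and $6\delta$ of $d\phi$ span $\mf c$. The symmetry argument that ended the previous proof shows that the curvature values span $\mf k$.
\end{proof}

\subsection{Conformal $3$-manifolds}

The last construction is the Tractor form of the Fefferman space over LeBrun's twistor CR manifold \cite{LeB,Mar}.

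\begin{prop}\label{conf}
There is an analytic free $3$-distribution whose holonomy algebra is a non-zero subalgebra of $\so(4,1)$.
\end{prop}
\begin{proof}
Take an analytic Riemannian $3$-manifold $B$ with non-zero Cotton tensor. Locally, its normal conformal connection is an $\so(4,1)$-valued form $\omega$, with a constant isotropic vector $n\in\R^{4,1}\subset V$. For a non-zero tangent vector $X$, the vector $\omega(X)n$ has positive norm. The curvature has values in $n\w n^\perp$.

Pull $\omega$ back to $M=B\times\{N:n\in N\}$. If $\vartheta(X,\dot N)=0$, then $\omega(X)n\in N$ is isotropic, so $X=0$ and then $\dot N=0$. Thus we have a Cartan connection. Its curvature has values in $n\w n^\perp\subset\q_N$, so $\bar\kappa\in S^2(\w^2\Pi)$ and the connection is normal.
\end{proof}

\section{Holonomy algebras}\label{algebras}

In this section $\h$ is a non-zero Berger algebra, except where an algebra is being realised. Either $\h$ acts completely reducibly or it preserves a non-zero isotropic subspace. In the second case we argue by the largest dimension of such a subspace. Each subsection finds the possible algebras and realises them, apart from $\so(4,1)$, which is left to the end.

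\subsection{Invariant subspaces}

\begin{lemm}\label{restrict}
\begin{enumerate}
\item[(i)] If $\h_\C$ preserves an isotropic $3$-plane, it is trace-free on it.
\item[(ii)] $\h_\C$ preserves no non-degenerate $3$-plane.
\item[(iii)] If $\h$ preserves an isotropic line $\ell$, and $\h_\C$ preserves a non-degenerate $2$-plane in $(\ell^\perp/\ell)_\C$, then $\h$ acts trivially on $\ell^\perp/\ell$.
\item[(iv)] If $\h$ preserves a $2$-plane $U$, then $\h|_U$ is not a line spanned by an invertible map.
\end{enumerate}
\end{lemm}
\begin{proof}
The real points of $\mc N$ are Zariski dense, so we may take $N$ in general position with respect to complex subspaces.

(i) If the plane $F$ is transverse to $N$, then $\p_F\cap\q_N=\sll(F)$.

(ii) Let $F$ be the reflection of $N$ in the $3$-plane. It is transverse to $N$ and preserved by $\h\cap\q_N$. Projection onto the $3$-plane gives $F$ an invariant non-degenerate form. So $\mc K_N(\h)=0$ by Lemma \ref{tensors}(c).

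(iii) Let $N'$ be the image of $N\cap\ell^\perp$ in $\ell^\perp/\ell$, and $N''$ its reflection in the $2$-plane. The preimage $F\subset\ell^\perp$ of $N''$ is an isotropic $3$-plane transverse to $N$. The algebra $\h\cap\q_N$ preserves $F$, $\ell$, and a non-degenerate form on $F/\ell$. By the transpose of Lemma \ref{tensors}(b), $\mf w_N$ acts trivially on $F/\ell$. It lies in $\sll(F)$, so it acts trivially on $\ell^\perp/\ell$.

(iv) Choose an adapted basis with $U=\langle f_a+s_{ab}n^b:a=1,2\rangle$ and $(s_{ab})$ symmetric. The elements of $\q_N$ that preserve $U$ are the trace-free block diagonal extensions of the elements of $\so(U)$, plus
\[
n^3\w\langle f_1-s_{1b}n^b,\ f_2-s_{2b}n^b,\ e\rangle .
\]
The latter space kills $U$ and maps isomorphically onto $\w^2\Pi$. By Lemma \ref{tensors}(a), any $\kappa\in\mc K_N(\h)$ acts on $U$ as some $W$ with values in $\mf k(\h|_U)$ acts on $\langle f_1,f_2\rangle$. Now apply Lemma \ref{tensors}(b).
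\end{proof}

We need one more observation. In an irreducible representation of $\sll(2,\C)$, each non-zero element has only finitely many invariant subspaces. So on an irreducible variety of subspaces of dimension greater than two, the generic stabiliser is zero. This excludes the irreducible $\sll(2,\C)$ in $\so(7,\C)$ and in $\so(5,\C)$ below. In each case $N$ determines a generic isotropic subspace of the irreducible module, and the stabilisers of these subspaces would have to span.

\subsection{Completely reducible holonomy}\label{reductive}

Decompose $V_\C$ orthogonally into minimal non-degenerate invariant subspaces. Each is irreducible, or a sum of two dual isotropic irreducibles. By Lemma \ref{restrict}(ii), no collection of summands has total dimension three. So the dimensions are $7$, $6+1$, $5+2$ or $5+1+1$.

In the first case, $\h_\C$ is $\so(7,\C)$ or $\g_2^\C$, the irreducible $\sll(2,\C)$ being excluded. In the last two cases, $\h$ kills the complement of the five-dimensional summand by Lemma \ref{restrict}(iv), and $\h_\C=\so(5,\C)$. In the case $6+1$, if the large summand is irreducible then $\h_\C=\so(6,\C)$. Otherwise $\h_\C$ is an irreducible subalgebra of $\sll(3,\C)$ by Lemma \ref{restrict}(i), and it is not $\so(3,\C)$ by (ii). Taking real forms, $\h$ is $\so(U^\perp)=\g(U,0)$ with $U$ non-degenerate of dimension at most two, or $\g_2'$, $\mf{su}(2,1)$ or $\sll(3,\R)$.

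These algebras are simple. To realise one by Proposition \ref{surface}, it suffices to find an element incident to a generic $N$.

Suppose $U$ is not a negative definite $2$-plane. Then any non-zero $n\in N\cap U^\perp$ lies in an isotropic $2$-plane of $U^\perp$ that is not contained in $N$. This realises $\so(U^\perp)$.

The algebras $\mf{su}(2,1)$ and $\sll(3,\R)$ kill a non-isotropic vector $u$. Each is the derived algebra of the centraliser in $\so(u^\perp)$ of some $J$ with $J^2=\mp1$. For generic $N$ there is $n\in N\cap u^\perp$ with $Jn\notin N$, and we take $\xi=n\w Jn$. The same elements serve for $\g_2'\supset\mf{su}(2,1)$.

\subsection{Isotropic lines}

Suppose $\h$ preserves an isotropic line $\langle\ell\rangle$ and no larger isotropic subspace. Its image $\mf a\subset\so(K)$, where $K=\ell^\perp/\ell$, has no invariant isotropic subspace, and so is completely reducible. By Lemma \ref{restrict}(iii), $K_\C$ decomposes as $5$ or $4+1$.

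Suppose the four-dimensional summand were a sum of two isotropic planes. Lemma \ref{restrict}(i), applied to both of their preimages, would make $\mf a_\C$ a simple ideal of $\so(4,\C)$. Then $\mf a$ would be an ideal of $\so(2,2)$, and would preserve real isotropic planes. So this does not happen. As the irreducible $\sll(2,\C)$ is excluded, $\mf a=\so(K')$, where $K'$ is $K$ or $u^\perp\subset K$ for a non-isotropic $u$.

By the Levi--Malcev theorem we may suppose that $K\subset V$ and $\so(K')\subset\h$. Let $U=\langle\ell\rangle$ or $\langle\ell,u\rangle$ respectively. Then $\h$ is an $\so(K')$-submodule of
\[
\so(K')\oplus(\ell\w K')\oplus\so(U),
\]
whose summands have no common constituent. If $\ell\w K'\subset\h$, then $\h=\g(U,\mf c)$ for some $\mf c$. Otherwise $\h$ preserves $K'$. For $K'=K$ it is then completely reducible, and for $K'=u^\perp$ this contradicts Lemma \ref{restrict}(ii).

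To realise $\g(U,\mf c)$, take $\xi=\ell\w n$ with $0\ne n\in N\cap U^\perp$. By (\ref{tangent}), $[\g,\xi]$ contains $n\w(U^\perp\cap n^\perp)$, which generates the ideal $\w^2U^\perp$. It also contains $\ell\w\ell'+n\w n'$, where we choose $n'\in U^\perp$ and $\ell'\perp u$, and it contains $\ell\w u$. (Omit $u$ when $U$ is a line.) These elements preserve $U$, and their restrictions span $\so(U)$. So Proposition \ref{surface} applies for every $\mf c$.

\subsection{Isotropic $2$-planes}

Suppose $\h$ preserves an isotropic $2$-plane $U$, and no isotropic line in $K=U^\perp/U$. Each $\mf w_N$ fixes the isotropic line given by $N\cap U^\perp$. So the image of $\h$ in $\so(K)\cong\so(2,1)$ is not $\so(2)$, and must be everything. After conjugation, a Levi subalgebra of $\h$ either contains $\so(K)$ or equals $\mf s$.

\emph{First case: $\so(K)\subset\h$.} Decomposing under $\so(K)$ gives
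\[
\h=\mf c'\oplus\so(K)\oplus(U_0\w K),\qquad U_0\subset U,\quad \mf c'\subset\gl(U)\oplus\w^2U .
\]
If $U_0=0$, then $\h$ preserves $K$, contradicting Lemma \ref{restrict}(ii). If $U_0$ is a line, then $\h$ preserves $U_0$ and $U_0\oplus K$, contradicting (iii). So $U_0=U$ and $\h=\g(U,\mf c)$, with $\mf c$ restricted by (iv) as in (A).

\emph{Second case: $\mf s$ is a Levi subalgebra.} Now $\h=\mf s\oplus\mf z\oplus\mf e$, with $\mf z\subset\R I\oplus\w^2U$ and $\mf e$ a submodule of $S^3U\oplus U$. If $S^3U\subset\mf e$, then $\w^2U=[S^3U,S^3U]\subset\h$, and $\h$ is one of the algebras (C).

Suppose instead that $\mf e$ lies in the summand $U$, which contains no non-zero decomposable element of $U\otimes K$. Take $N$ generic and an adapted basis with $U=\langle f_1,f_2\rangle$. An element of $\h$ that is trivial on $U$ is trivial on $K$. It follows that $\h\cap(\mf m+\R\nu)=0$. For $\kappa\in\mc K_N(\h)$, the element $Y+z\nu$ given by Lemma \ref{tensors}(a) is, up to the normalisation of $Y$, a value of $\kappa$. So it vanishes, and $\kappa=W$.

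An element of $\h\cap\sll(F)$ with zero $(3,3)$ entry is trivial on $K$, and so is scalar on $U$. Being trace-free, it lies in $\mf m$ and vanishes. Therefore $W$ is a multiple of $A\otimes A$ with $A$ not nilpotent. Since $W$ is trace-free, $W=0$. This contradicts $\h\ne0$.

\emph{Realisation.} The holonomy algebra in Proposition \ref{walker}(a) is a Berger algebra that maps onto $\mf c\oplus\so(K)$. It therefore falls under the first case, and equals $\g(U,\mf c)$.

For the algebras (C), the line $N\cap U^\perp$ projects to $\langle\ell^2\rangle\subset S^2U=K$ for some $\ell\in U$. If $n$ spans that line, then $\xi=\ell\w n$ lies in $\mf{heis}_5$ and is incident to $N$. Conjugating by $\exp\mf{heis}_5$, we may suppose that $n\in K$. By (\ref{tangent}), $[\g,\xi]$ contains the nilpotent elements of $\mf s$ that kill $\ell$. It also contains $\frac12I+D$, where $D\in\mf s$ is semisimple with $D\ell=\frac12\ell$. These generate each of the four algebras as an ideal, so Proposition \ref{surface} applies.

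\subsection{Isotropic $3$-planes}

Suppose $\h$ preserves an isotropic $3$-plane $F$. By Lemma \ref{restrict}(i), $\h\subset\q_F$. For $N$ transverse to $F$, the algebra $\h\cap\p_N$ lies in a copy of $\sll(F)$, and $\mc K_N(\h)$ consists of the tensors $W$ with values in it. So the Berger condition is exactly (D). It remains to realise these algebras.

Let $\mf u\subset\sll(F)$ be the strictly upper triangular matrices. Call a subalgebra of $\sll(F)$ \emph{exceptional} if it is conjugate to one of:
\begin{itemize}
\item $\mf k(\mf c)$ or its transpose, where $\mf c$ is a Cartan subalgebra of $\gl(2,\R)$;
\item $\mf d\oplus\mf u$, where $\mf d$ is a space of diagonal matrices containing an invertible one.
\end{itemize}

\begin{lemm}\label{sl3}
Let $\mf w\subset\sll(F)$ be a non-zero subalgebra spanned by the values of the tensors $W$ with values in $\mf w$. Then either $\mf w$ is exceptional, or it contains a matrix $\xi$ of rank one such that $\mf w\cap[\sll(F),\xi]$ generates $\mf w$ as an ideal.
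\end{lemm}
\begin{proof}
The statement is invariant under transposition. Note that
\[
[\sll(F),E_{13}]=\R(E_{11}-E_{33})\oplus\mf u .
\]
If $\mf w$ is irreducible, it is $\sll(F)$ by Lemma \ref{tensors}(c), and any $\xi$ of rank one will do.

Suppose $\mf w$ is reducible but cannot be put in triangular form. We may assume that it acts irreducibly on $\langle f_1,f_2\rangle$. By Lemma \ref{tensors}(b), its image $\mf c$ there is $\gl(2,\R)$, $\sll(2,\R)$ or $\C$. If $\mf m\subset\mf w$, then $\mf w$ is exceptional or $\xi=E_{13}$ works. Otherwise $\mf w\cap\mf m=0$, and $\mf w$ is block diagonal in a suitable basis. The symmetries and the trace condition then kill every component of $W$ with an index $3$. So $\mf w=\sll(2,\R)$, and $\xi=E_{12}$ works.

Now let $\mf w$ be upper triangular. Then $W^{ik}_{jl}=0$ unless $\max(i,k)\le\min(j,l)$. With the trace condition this gives
\begin{equation}\label{triangular}
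W=\sum_{i<j}D_{ij}\odot E_{ij}+W',\qquad W'\in S^2\mf u,
\end{equation}
where the $D_{ij}$ are diagonal, $D_{12}\in\R(E_{11}-E_{22})$ and $D_{23}\in\R(E_{22}-E_{33})$. Moreover $D_{13}\in\R(E_{11}-E_{33})$ unless $W'$ has a term $E_{12}\odot E_{23}$. Let $\mf d$ be the projection of $\mf w$ to the diagonal, and $\mf v=\mf w\cap\mf u$.

If $\mf v=\mf u$, then $\mf w$ is exceptional unless $\mf d\subset\R(E_{ii}-E_{jj})$ for some $i<j$. In that case $\xi=E_{ij}$ works, where we take $\xi=E_{13}$ if $\mf d=0$. So assume that $\mf v\ne\mf u$.

If $\dim\mf d=2$, we may conjugate so that $\mf w=\mf d\oplus\mf v$, with $\mf v$ spanned by some of the $E_{ij}$. By (\ref{triangular}), two of them are needed. So $\mf w$ is exceptional.

If $\mf d=0$, then either $E_{13}\in\mf w$ and we take $\xi=E_{13}$, or $\mf w$ is a line $\R A$. In the latter case the symmetry of $A\otimes A$ in its upper indices forces $A$ to have rank one.

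Finally let $\dim\mf d=1$. If $\mf v$ has an element with non-zero $E_{12}$ and $E_{23}$ coefficients, then $\mf d=\R(E_{11}-E_{33})$, because $\mf d$ preserves the line that this element spans modulo $E_{13}$. If not, we may assume after transposition that $\mf v\subset\mf m$. The restriction of $\mf w$ to $\langle f_1,f_2\rangle$ is then a line, spanned by a matrix that is not nilpotent and, by Lemma \ref{tensors}(b), not invertible. A change of basis again gives $\mf d=\R(E_{11}-E_{33})$. In both cases $D_{12}=D_{23}=0$ for all $W$, and $D_{13}\ne0$ for some $W$. Evaluating that $W$ on a functional that kills $\mf u$ shows that $E_{13}\in\mf w$. So $\xi=E_{13}$ works.
\end{proof}

\begin{lemm}\label{rigid}
Let $\h'\subset\q_F$ be a subalgebra, and let $N$ be transverse to $F$. If $\h'+\p_N=\g$ and $\mf k=\h'\cap\p_N$ contains an exceptional algebra, then $\mf n\subset\h'$.
\end{lemm}
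\begin{proof}
Let $\mf a$ be the image of $\h'$ in $\sll(F)$. There is an isomorphism of $\mf k$-modules
\[
\mf a/\mf k\cong\mf n/(\h'\cap\mf n).
\]
If $\mf k$ contains a Cartan subalgebra of $\sll(F)$, both sides vanish, since $\mf n\cong F\oplus F^*$ has no weight in common with $\sll(F)$.

Otherwise $\mf k$ contains $\R D\oplus\mf u$ with $D$ diagonal and invertible. We claim that any strictly larger subalgebra contains all trace-free diagonal matrices. This is clear if it is upper triangular. If not, Engel's theorem for $\mf u$ gives an element congruent to $aE_{21}+bE_{32}\ne0$ modulo upper triangular matrices. Bracketing with $E_{12}$ or $E_{23}$ gives $E_{11}-E_{22}$ or $E_{22}-E_{33}$, modulo $\mf u$, and neither is a multiple of $D$.

So $\mf k=\R D\oplus\mf u$. If $\mf a\ne\mf k$, then $D$ has a zero eigenvalue on $\mf a/\mf k$, whereas it is invertible on $\mf n$. Hence both sides vanish.
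\end{proof}

Every exceptional algebra contains a matrix that acts invertibly on $T_N$. By (\ref{deriv}), the hypothesis $\h'+\p_N=\g$ therefore holds in two situations. One is where $N$ is generic for $\h'$ and $\h'\cap\p_N$ contains an exceptional algebra: differentiate a local section of $\h'\cap\p_N$ on the homogeneous model. The other is where $\h'$ is a holonomy algebra and the curvature values at a point span an exceptional algebra: differentiate those values. This use of (\ref{deriv}) follows the treatment of $G_2'$ in \cite{Arm}.

\begin{prop}\label{exceptional}
For every exceptional $\mf w$, the algebra $\mf w\ltimes\mf n$ is realised.
\end{prop}
\begin{proof}
For the transposed algebras of the first kind, use Proposition \ref{cartan}. Its holonomy algebra contains $\mf w$, and so contains $\mf n$ by Lemma \ref{rigid}.

The other exceptional algebras have the form $\mf k(\mf c)$. Use Proposition \ref{walker}(b), with $u^{(0)}$ equal to
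\[
(y_1^2-y_2^2,\ 2y_1y_2),\qquad (y_1^2,\ y_2^2)\qquad\text{or}\qquad(\tfrac12h_1y_1^2,\ h_2y_1y_2).
\]
The first is for $\mf c=\C$, the second for $\mf c$ containing all diagonal matrices, and the third for $\mf d=\R\operatorname{diag}(h_1,h_2,h_3)$. In each case $\mf k(\mf c_0)$ is exceptional. So the holonomy algebra contains $\mf m$ and $\mf n$, and maps onto $\mf c$.
\end{proof}

Return to the Berger algebra $\h\subset\q_F$. Suppose $\mf w_N$ is exceptional for some generic $N$ transverse to $F$. Then $\mf n\subset\h$ by Lemma \ref{rigid}. The group $\exp\mf n$ is transitive on the planes transverse to $F$, so all the $\mf w_N$ have the same image $\mf w$ in $\sll(F)$. Thus $\h=\mf w\ltimes\mf n$, which is realised.

Otherwise, Lemma \ref{sl3} gives for each such $N$ an incident $\xi_N\in\h$ for which the ideal generated by $\h\cap[\g,\xi_N]$ contains $\mf w_N$. Choose $\xi_N$ analytically on an open set. The $\mf w_N$ over that set span $\h$, so Proposition \ref{surface} realises $\h$.

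\subsection{Conclusion of the proof}

We have shown that every Berger algebra is in the list (A)--(D). Every algebra in the list has been realised, except $\so(4,1)$ and the zero algebra. The latter is the holonomy of the flat model.

Every non-zero algebra in the list other than $\so(4,1)$ contains an element $\ell\w n$ with $\langle\ell,n\rangle$ an isotropic $2$-plane. Since $\R^{4,1}$ has no such plane, the holonomy algebra in Proposition \ref{conf} is all of $\so(4,1)$. This proves Theorem \ref{main}. \qed

\begin{cor}
The non-zero completely reducible holonomy algebras of free $3$-distributions are exactly
\begin{gather*}
\so(4,3),\quad\g_2',\quad\so(4,2),\quad\so(3,3),\\
\so(4,1),\quad\so(3,2),\quad\so(2,3),\quad\mf{su}(2,1),\quad\sll(3,\R).
\end{gather*}
Here $\so(3,2)$ and $\so(2,3)$ kill $2$-planes of signature $(1,1)$ and $(2,0)$ respectively. A proper holonomy algebra that preserves no non-zero isotropic subspace lies in $\g_2'$, $\so(4,2)$ or $\so(3,3)$.
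\end{cor}

\begin{rem}
No finite list can cover (D). By Proposition \ref{exceptional}, the ten-dimensional solvable algebra $(\R D\oplus\mf u)\ltimes\mf n$ occurs for every invertible trace-free diagonal $D$. The ratios of the eigenvalues on $V$ distinguish uncountably many conjugacy classes.

Abelian algebras occur as well. Let $\ell$ be isotropic, $K'\subset\ell^\perp/\ell$ non-zero, and $\h=\ell\w K'$. Then $\mf w_N=\ell\w(K'\cap N')$, where $N'$ is the image of $N\cap\ell^\perp$. So $\h$ is a holonomy algebra exactly when $\dim K'\ge4$.
\end{rem}

\section{Dual distributions}

When the holonomy group lies in $G_2'$, the dual distribution $H'$ of \cite{Arm} is defined where $N$ lies in the open orbit of $G_2'$. It is obtained by replacing $N$ with its split-Octonionic square $N\times N$. Lemma \ref{normal} shows that the restriction to the open orbit is unnecessary.

\begin{theo}
If the holonomy group of $(M,H)$ lies in $G_2'$, then $H'$ extends to a free $3$-distribution on all of $M$. It has the same Tractor connection and conformal structure as $H$, and $(H')'=H$ everywhere.
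\end{theo}
\begin{proof}
As a conformal manifold, $\mc N$ is the quadric of isotropic lines in the spin representation $\R^{4,4}$. The group $G_2'$ is the stabiliser of a non-isotropic spinor. Reflection in this spinor is a $G_2'$-equivariant conformal involution $\iota$ of $\mc N$. Its fixed set is a hypersurface, the closed orbit.

Use trivialisations adapted to the holonomy reduction, and replace $(\omega,N)$ by $(\omega,\iota N)$. By equivariance this is globally well defined. The new soldering form is $d\iota\circ\vartheta$, so we have a Cartan connection with the same conformal structure. Its curvature is still $\kappa$, with values in $\g_2'\cap\p_N=\g_2'\cap\p_{\iota N}$, and $\bar\kappa$ is unchanged as a tensor on $M$. By Lemma \ref{normal}, it is the normal connection of a free $3$-distribution. Repeating the construction returns $H$.

On the open orbit, the stabiliser of $N$ is $\sll(3,\R)$. This preserves only two isotropic $3$-planes, $N$ and $N\times N$. As $\iota N\ne N$ there, $\iota N=N\times N$, and the new distribution is $H'$.
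\end{proof}

\end{document}
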